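# Entanglement at every instant of a two-particle collision: an analytic formula and a sharp maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement of two distinguishable particles throughout a one-dimensional collision, for a delta potential or a general short-range interaction. For well separated packets with narrow momentum distributions we find the Schmidt spectrum at all times, and prove that it gives the von Neumann entropy with an error that is small uniformly in time. The known transmission–reflection entropy, which is at most $\ln 2$, is the late-time limit of this formula. For the delta potential and equal masses, the sharp maximum in this regime is $S_*=1.5810\ldots$. For impenetrable particles of equal mass the same bound holds without approximation, for all initially separated packets. For equal masses and no bound states, we also bound the entropy independently of the time and of the initial product state.

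## I. Introduction

A collision is the simplest process that entangles two independent particles. It acts on positions and momenta, so no finite dimension limits the amount of entanglement. One would like to know how the entanglement develops and how large it can become.

Most analytic work concerns the final state. Schulman [1] identified the Gaussian packets that remain unentangled after a reflection. Law [2] found transient entanglement in hard-core collisions, and Schmüser and Janzing [3] computed the final hard-core entropy for general Gaussians. Harshman and Singh [4] separated the transmitted and reflected contributions to the purity. Weder [5] proved a low-energy expansion of the final purity in three dimensions.

Benedict, Kovács and Czirják [6] followed the entropy numerically for Gaussian packets and a delta potential. From an approximate propagator they obtained the final value
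$$
h(\tau)=-\tau\ln\tau-(1-\tau)\ln(1-\tau)\le\ln2, \tag{1}
$$
where $\tau$ is the transmission probability. Recently Giraud and Peschanski [7] simulated smooth potentials. They conjectured that the entropy rises monotonically and saturates in every collision, and noted that a theorem bounding it is missing.

Here we replace (1) by a formula for the whole collision, Eq. (22), valid for general short-range potentials and with a proved error bound. It shows that the entropy of Gaussian packets with a small momentum spread is not monotonic unless the transmission amplitude equals 1. It also leads to the sharp maximum (28). The missing bound is supplied, in one dimension, by Eq. (16).

## II. Interaction of two particles via a short-range potential

We set $\hbar=1$, $m=m_1+m_2$, $\alpha_j=m_j/m$, $\mu=m_1m_2/m$, and
$$
X=\alpha_1x_1+\alpha_2x_2,\qquad x=x_1-x_2,\qquad k=\alpha_2p_1-\alpha_1p_2 .
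$$
The Hamiltonian is $H=H_0+V(x)$, where $H_0$ is the kinetic energy. Either $V=-V_0\delta(x)$, or $V$ is a real function with $\int(1+x^2)|V|\,dx<\infty$.

The initial state is a normalized product $\Psi_0=\varphi_1(x_1)\varphi_2(x_2)$. In the center of mass frame it has $\langle X\rangle=0$, $\langle x\rangle=-a<0$ and $\langle k\rangle=q>0$. Its standard deviations define our small parameter,
$$
\epsilon=\frac{\Delta k}{q}+\frac{\Delta x+\Delta X/(\alpha_1\alpha_2)}{a}\le1. \tag{2}
$$
Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\mu V$ and $q$. For the delta potential they are absolute.

Let $P_c$ project onto the scattering states of the relative motion, and put
$$
\Phi(t)=e^{-iH_0t}\Psi_0,\qquad \Psi(t)=e^{-iHt}P_c\Psi_0 .
$$
Without bound states $\Psi(t)$ is the full solution. The effect of bound states is treated in Sec. V.

We write $\Theta_>=\theta(x)$ and $\Theta_<=\theta(-x)$. The reflection $x\to-x$ at fixed $X$ is denoted by $J$, and it commutes with $H_0$. Two cases are special.

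**(I)** The masses are equal and the packets are arbitrary. Then $J$ exchanges the particles.

**(II)** The masses are arbitrary and the packets are the Gaussians of Refs. [1, 6],
$$
\Psi_0\propto\exp\!\left[-\frac{X^2+\alpha_1\alpha_2(x+a)^2}{2\sigma^2}+iqx\right]. \tag{3}
$$
Then $\Phi(t)$ is even in $X$. On such functions $J$ acts as $(x_1,x_2)\to(-x_1,-x_2)$.

In both cases $J$ preserves the Schmidt coefficients of $\Phi$ and of $\Theta_>\Phi$.

We use the following facts of scattering theory [8, 9]. The Jost solutions have the form
$$
f_\pm(x,k)=e^{\pm ikx}\Big[1+\int_0^\infty n_\pm(x,s)e^{2iks}\,ds\Big].
$$
With $\eta(s)=\int_{|y|>s}|V|\,dy\le C(1+s)^{-2}$, their kernels obey, for $\pm x\ge0$,
$$
|n_\pm|\le C\eta(|x|+s),\qquad |\partial_xn_\pm|\le C\big[|V(x\pm s)|+\eta(|x|)\,\eta(|x|+s)\big]. \tag{4}
$$
The transmission and reflection amplitudes satisfy $|T(k)|^2+|R(k)|^2=1$ and are continuously differentiable for $k\ne0$. Both $T-1$ and $R$ are Fourier transforms of integrable functions (Theorem 2.1 of [9]).

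The incoming wave operator $\Omega$ satisfies $\Omega^\dagger\Omega=1$, $\Omega\Omega^\dagger=P_c$ and $e^{-iHt}\Omega=\Omega e^{-iH_0t}$. For $k>0$ it maps $e^{ikx}$ to $T(k)f_+(x,k)=f_-(x,-k)+R(k)f_-(x,k)$. Using the first expression for $x>0$ and the second for $x<0$, we get
$$
\Omega\,\theta(k)=\big\{(\Theta_>+W_+)T(k)+(\Theta_<+W_-)[1+JR(k)]\big\}\theta(k), \tag{5}
$$
$$
W_\pm=\int_0^\infty\theta(\pm x)\,n_\pm(x,s)\,e^{\pm2iks}\,ds . \tag{6}
$$
The operator $J\Omega\,\theta(-k)J$ has the same form, with the potential $V(-x)$.

For the delta potential (5) holds with $W_\pm=0$ and
$$
T(k)=\frac{k}{k-ig},\qquad R(k)=\frac{ig}{k-ig},\qquad g=\mu V_0 . \tag{7}
$$
If it is repulsive ($g<0$), the relative propagator is $K_0(x-y)+g\int_0^\infty e^{gs}K_0(|x|+|y|+s)\,ds$, where $K_0$ is the free one [10]. In operator form this reads
$$
e^{-iHt}=e^{-iH_0t}+(1+J)\,\Theta_>R(k)\,e^{-iH_0t}\,\Theta_<(1+J). \tag{8}
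$$

## III. Reduced density operator and entanglement

We regard a wave function $K(x_1,x_2)$ as the kernel of an operator. Its singular values $s_1\ge s_2\ge\dots$ are the Schmidt coefficients, and $\lambda_n=s_n^2$ are the eigenvalues of the reduced density operator $\varrho=KK^\dagger$. We write
$$
S[K]=-\sum_n\lambda_n\ln\lambda_n,\qquad \|K\|_p=\Big(\sum_n s_n^p\Big)^{1/p},\qquad S(t)=S[\Psi(t)].
$$
The norm $\|K\|_2$ is the usual $L^2$ norm. All of these quantities are invariant under unitary operations on either particle.

For $0\le\lambda\le1$ one has $-\lambda\ln\lambda=\int_0^\infty[\ln(1+z\lambda)-\lambda\ln(1+z)]\,z^{-2}dz$, with a nonnegative integrand. For a normalized state, therefore,
$$
S=\int_0^\infty\ln\frac{\det(1+z\varrho)}{1+z}\,\frac{dz}{z^2}. \tag{9}
$$
Jensen's inequality gives
$$
S\le3\ln\sum_n\lambda_n^{2/3}=4\ln\|K\|_{4/3}. \tag{10}
$$

In infinite dimensions, closeness of wave functions does not imply closeness of entropies. It does so when the $4/3$-norms are bounded. Indeed, the derivative of $-s^2\ln s^2$ is at most $4s^{2/3}$ in modulus on $[0,1]$. For two kernels of $L^2$ norm at most 1, the Cauchy–Schwarz inequality then gives
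$$
|S[K]-S[K']|\le4\big(\|K\|_{4/3}^{4/3}+\|K'\|_{4/3}^{4/3}\big)^{1/2}\,\|s(K)-s(K')\|_{\ell^2}. \tag{11}
$$
The last factor is controlled by Mirsky's inequality [11],
$$
\|s(K)-s(K')\|_{\ell^2}\le\|K-K'\|_2 . \tag{12}
$$

To bound the $4/3$-norm we use a case of Macaev's theorem on triangular truncation [12], and recall its short proof. Form the hermitian kernels
$$
\mathcal K=\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix},\qquad Z(x_1,x_2)=-i\,\mathrm{sgn}(x_1-x_2)\,\mathcal K(x_1,x_2).
$$
The kernel $\mathcal K+iZ$ vanishes for $x_1<x_2$, so $\mathrm{Tr}(\mathcal K+iZ)^4=0$. Taking the real part and using Hölder's inequality gives $\|Z\|_4^4+\|\mathcal K\|_4^4\le6\|Z\|_4^2\|\mathcal K\|_4^2$. Hence multiplication by $\mathrm{sgn}\,x$ increases $\|K\|_4$ at most by the factor $1+\sqrt2$. By duality the same is true of $\|K\|_{4/3}$, and so
$$
\|\Theta_\gtrless K\|_{4/3}\le2\|K\|_{4/3}. \tag{13}
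$$
One-particle translations, dilations and Fourier transforms extend (13) to the projections $\theta(\pm(x-y))$ and $\theta(\pm k)$.

Now define
$$
\mathcal N(K)=\max\big(\|K\|_{4/3},\|JK\|_{4/3}\big),\qquad\Lambda=\mathcal N(\Psi_0). \tag{14}
$$
In cases (I) and (II), $\Lambda=1$. In general we assume $\Lambda<\infty$, which is true, for example, for all Gaussian packets.

Every factor in (5) is bounded in the norm $\mathcal N$, and so is its adjoint:

- The projections just mentioned have norm at most 2, because conjugation by $J$ permutes them.
- The operators $J$ and $e^{iks}$ preserve $\mathcal N$, since $e^{iks}$ is a product of one-particle translations.
- The operators $T(k)$ and $R(k)$ are superpositions of the $e^{iks}$ with finite total weight.
- In $W_+$ we write $\theta(x)n_+(x,s)=-\int_0^\infty\partial_yn_+(y,s)\,[\theta(x)-\theta(x-y)]\,dy$. By (4), $\iint|\partial_yn_+|\,dy\,ds<\infty$. The same argument applies to $W_-$.

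The same decomposition shows that $W_\pm$ are bounded in $L^2$. It parallels the proof that one-dimensional wave operators are bounded in $L^p$ [13], with (13) in place of the Hilbert transform estimate.

Since $e^{-iHt}P_c=\Omega e^{-iH_0t}\Omega^\dagger$ and free evolution preserves $\mathcal N$, we obtain for all $t$
$$
\|\Psi(t)\|_{4/3}\le C_V\Lambda, \tag{15}
$$
where $C_V$ depends only on $\mu V$. We have not used (2) here. Together with (10) this proves the following.

**Result 1.** *If $V$ has no bound state, then for every initial product state and all times*
$$
S(t)\le4\ln C_V+4\ln\Lambda . \tag{16}
$$
*For equal masses $\Lambda=1$, so the bound does not depend on the state.*

For unequal masses some dependence on the state is unavoidable, since reflection alone can then produce arbitrarily large entanglement [3].

## IV. Approximate wave function and entropy for all times

From now on $T=T(q)$, $R=R(q)$, and
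$$
\tau=|T|^2,\qquad r=1-\tau,\qquad\gamma=|1-T|^2 .
$$
We introduce a direct and a reflected wave,
$$
A(t)=(\Theta_<+T\,\Theta_>)\Phi(t),\qquad B(t)=R\,\Theta_<J\Phi(t), \tag{17}
$$
which satisfy $\|A\|_2^2+\|B\|_2^2=1$. We first show that $\Psi(t)$ is close to $A+B$.

Chebyshev's inequality gives $\|\theta(-k)\Phi\|_2\le\epsilon$. Moreover $|T(k)\theta(k)-T|\le C|k-q|/q$, and similarly for $R$. When (5) is applied to $\Phi(t)$, we may therefore drop $\theta(k)$ and replace the amplitudes by constants, with an $L^2$ error $O(\epsilon)$.

To remove $W_\pm$, note that for every $x$
$$
\int|\Phi|^2dX\le\frac12\iint\big|\partial_{x}|\Phi|^2\big|\,dX\,dx\le\|(k-q)\Phi\|_2=\Delta k .
$$
The same bound holds for translates of $\Phi$ and of $J\Phi$. By (4), the $L^2$ norm of $n_\pm(\cdot,s)$ on its half-line is at most $C(1+s)^{-3/2}$, which is integrable in $s$. Hence $W_\pm\Phi$ and $W_-J\Phi$ have norm at most $C\sqrt{\Delta k}$. We conclude that $\Omega\Phi(t)=A+B+O(\sqrt\epsilon)$ uniformly in $t$.

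At $t=0$ we have $\|\Theta_>\Psi_0\|_2\le\epsilon$, so $A+B=\Psi_0+O(\epsilon)$. Thus $\Omega\Psi_0=\Psi_0+O(\sqrt\epsilon)$. In particular, the bound states carry a weight $O(\epsilon)$. Applying $e^{-iHt}P_c$ to this relation gives
$$
\sup_{t\ge0}\|\Psi(t)-A(t)-B(t)\|_2\le C\sqrt\epsilon . \tag{18}
$$

For the repulsive delta potential we can also allow slow packets. In (8) we use
$$
\|\Theta_<(1+J)\Psi_0-\Psi_0\|_2\le2\Delta x/a,\qquad |R(k)-R(q)|\le\frac{|k-q|}{\sqrt{q^2+g^2}} .
$$
Since $T=1+R$, this gives (18) for all $q\ge0$, with $\Delta k/q$ in (2) replaced by $\Delta k/\sqrt{q^2+g^2}$.

The waves $A$ and $B$ overlap in space during the collision. They can nevertheless be distinguished on each particle by the observables
$$
Y_j=x_j-p_jt/m_j .
$$
In $\Phi(t)$ these have the distributions of the initial positions, with means $-\alpha_2a$ and $\alpha_1a$. In $J\Phi(t)$ the means have the opposite signs. In both states $\Delta Y_j\le\epsilon|\langle Y_j\rangle|$. We must check that the sharp cut at $x=0$ does not spoil this separation.

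Let $\Xi$ be a normalized state with $\langle p_1\rangle=0$ and $\Delta p_1=\Delta$. Then
$$
p_1\Theta_>\Xi=\Theta_>p_1\Xi-i\delta(x_1-x_2)\Xi,\qquad \int|\Xi(y,y)|^2dy\le\Delta .
$$
Take the Fourier transform in $x_1$, divide by $p_1$, and integrate over $|p_1|>d$. The result is
$$
\|\theta(|p_1|-d)\,\Theta_>\Xi\|_2\le\frac{\Delta}{d}+\sqrt{\frac{\Delta}{\pi d}} . \tag{19}
$$
The same holds for $\Theta_<$ and for particle 2. For $t>0$, multiplication by a quadratic phase in $x_j$ transforms $Y_j-\langle Y_j\rangle$ into $-tp_j/m_j$, and it commutes with $\Theta_\gtrless$. So (19) also holds for $Y_j-\langle Y_j\rangle$. At $t=0$ this statement is Chebyshev's inequality.

Choosing $d=|\langle Y_j\rangle|$, we find
$$
A=\theta(-Y_1)\theta(Y_2)A+O(\sqrt\epsilon),\qquad B=\theta(Y_1)\theta(-Y_2)B+O(\sqrt\epsilon).
$$
The two projected waves lie in orthogonal subspaces for each particle. Their sum therefore has the same Schmidt coefficients as their direct sum. By (12) and (18),
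$$
\|s(\Psi)-s(A\oplus B)\|_{\ell^2}\le C\sqrt\epsilon . \tag{20}
$$
The $4/3$-norms are at most $C\Lambda$ by (13) and (15). Hence (11) turns (20) into an estimate of the entropy.

It remains to find the spectrum of $\varrho_0=AA^\dagger\oplus BB^\dagger$. Let $w_j=|\varphi_j(\cdot,t)|^2$ be the densities of the freely moving packets, and define the entire function
$$
D_<(z)=1+\sum_{n\ge1}z^n\!\!\int\limits_{u_1<v_1<\dots<u_n<v_n}\prod_{i=1}^n w_1(u_i)\,w_2(v_i)\,du_i\,dv_i . \tag{21}
$$
Let $D_>$ be the same function with $w_1$ and $w_2$ exchanged.

By the Cauchy–Binet formula, the coefficient of $z^n$ in $\det(1+zKK^\dagger)$ is the integral of $|\det K(u_i,v_j)|^2$ over $u_1<\dots<u_n$ and $v_1<\dots<v_n$. For $K=A$ the integrand is $|\det E|^2\prod_i w_1(u_i)w_2(v_i)$, where $E_{ij}=1$ if $u_i<v_j$ and $E_{ij}=T$ otherwise.

If two $u$'s or two $v$'s are neighbors on the line, then $E$ has two equal rows or columns. Only the two alternating orders contribute. Subtracting successive rows gives
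$$
|\det E|^2=\gamma^{n-1}\quad(u_1<v_1<\dots),\qquad |\det E|^2=\tau\gamma^{n-1}\quad(v_1<u_1<\dots).
$$

In cases (I) and (II), $B=RJ\Theta_>\Phi$ has the Schmidt coefficients of $R\Theta_>\Phi$. For this kernel only the second order contributes, with $|\det E|^2=r^n$. We have proved the main formula.

**Result 2.** *Let $S_0(t)$ be the entropy of $\varrho_0$. Then*
$$
\sup_{t\ge0}|S(t)-S_0(t)|\le C\Lambda^{2/3}\sqrt\epsilon .
$$
*In cases (I) and (II), $S_0(t)$ is given by (9) with*
$$
\boxed{\ \det(1+z\varrho_0)=D_>(rz)\left[1+\frac{D_<(\gamma z)-1}{\gamma}+\tau\,\frac{D_>(\gamma z)-1}{\gamma}\right].\ } \tag{22}
$$
*For other masses and packets the first factor is $\det(1+zBB^\dagger)$.*

At $\gamma=0$ the quotients are understood as limits. The potential enters (22) only through the number $T(q)$, and the time enters only through the two free densities.

The spectrum is elementary when $w_1=w_2$. This happens, for instance, for equal masses and packets of the same shape at the classical collision time $t_c=\mu a/q$. Then $D_<=D_>=\cosh\sqrt z$, and for $T\ne1$ the zeros of (22) give the two series of eigenvalues
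$$
\frac{r}{(\pi/2+2\pi n)^2},\qquad\frac{\gamma}{(\kappa+2\pi n)^2},\qquad n\in\mathbb Z,\qquad\cos\kappa=\frac{2\,\mathrm{Re}\,T}{1+\tau}. \tag{23}
$$
For the delta potential $\gamma=r$ and $\mathrm{Re}\,T=\tau$. At $\tau=1/2$, where (1) equals $\ln2\approx0.69$, the series (23) give $S_0(t_c)\approx1.05$.

## V. Entropy for long times

Here $\epsilon$ has its original meaning (2). For $t\ge2t_c$, Chebyshev's inequality gives
$$
\|\Theta_<\Phi(t)\|_2\le\frac{\Delta x+t\Delta k/\mu}{qt/\mu-a}\le2\epsilon .
$$
Thus $A=T\Phi+O(\epsilon)$ and $B=RJ\Phi+O(\epsilon)$. From (11) and Result 2 we obtain
$$
\big|S(t)-h(\tau)-r\,S[J\Psi_0]\big|\le C\Lambda^{2/3}\sqrt\epsilon\qquad(t\ge2t_c). \tag{24}
$$
In cases (I) and (II) the term $S[J\Psi_0]$ vanishes, so (24) proves the formula (1) of Ref. [6] with an error bound. The additional term is the entropy counterpart of the reflection contribution to the purity in Ref. [4].

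Next we show that the Gaussians (3) overshoot this value. Fix $V$, $q$ and the masses, with $T\ne1$. Constants may now depend on all of these. Up to a common dilation, the densities $w_j$ depend only on
$$
\xi=\frac{qt/\mu-a}{\Delta x(t)},
$$
where $\Delta x(t)$ is the width in $\Phi(t)$. So $S_0$ is a function of $\xi$ alone. Put $P=\|\Theta_<\Phi\|_2^2$, which tends to zero as $\xi\to\infty$.

Both $A$ and $B$ are within $O(\sqrt P)$ of a product. After the largest eigenvalue of each block of $\varrho_0$ is removed, the remaining eigenvalues therefore have a sum $\omega\le CP$. Since $\|A\|_2^2=\tau+rP$, the two removed eigenvalues are $\tau+O(P)$ and $r+O(P)$. It follows that
$$
S_0\ge h(\tau)-CP+\omega\ln(1/\omega).
$$

We need a lower bound on $\omega$. In each block the coefficient of $z^2$ in the determinant is at most the remaining weight. By (22), this gives $\omega\ge(r^2+\tau\gamma)d_2$, where $d_2$ is the coefficient of $z^2$ in $D_>$. The prefactor is positive because $T\ne1$.

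In the integral for $d_2$, restrict the leftmost point to lie below $\langle x_2\rangle$ and the rightmost point to lie above $\langle x_1\rangle$. Then
$$
d_2\ge\tfrac14\,\mathrm{Prob}\big(\langle x_2\rangle<x_1<x_2<\langle x_1\rangle\big),
$$
with the probability taken in $\Phi(t)$. For large $\xi$ this event contains the event $|X|<\Delta X(t)$, $-\Delta x(t)<x<0$. As $X$ and $x$ are independent Gaussian variables, the latter has probability at least $P/2$. Hence, for some $c>0$ and all large $\xi$,
$$
S_0-h(\tau)\ge cP\ln(1/P)>0. \tag{25}
$$

Fix one such $\xi$. It is reached at a finite time once $\epsilon$ is small, because $\xi(t)\to q/\Delta k\ge1/\epsilon$. Comparing (25) with (24) and Result 2 gives the following.

**Result 3.** *For every potential of Sec. II with $T(q)\ne1$, and Gaussians (3) with sufficiently small $\epsilon$, the entropy $S(t)$ at some finite time exceeds its values at all sufficiently late times.*

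The transient found in Ref. [2] for the hard core is thus a general feature, and the monotonicity conjectured in Ref. [7] fails. The simulations reported there use packets for which $\epsilon$ is not small.

Saturation also fails if a bound state is populated. For the Gaussians (3), let $\Psi_b$ be the bound part of the full solution $\Psi_f=e^{-iHt}\Psi_0$, and let $p_b>0$ be its weight. It is the product of a spreading center of mass packet, bounded by $O(t^{-1/2})$, and a relative wave function bounded in $L^1$. The constants here depend on the state.

The Schur test gives $s_1(\Psi_b)=O(t^{-1/2})$. Von Neumann's trace inequality [11] then yields, for any $n_0$,
$$
p_b=\langle\Psi_b|\Psi_f\rangle\le\sum_n s_n(\Psi_b)\,s_n(\Psi_f)\le O\big(\sqrt{n_0/t}\big)+\Big(p_b\sum_{n>n_0}\lambda_n(\Psi_f)\Big)^{1/2}.
$$
Take $n_0=\lfloor t/\ln t\rfloor$. The eigenvalues beyond $n_0$ then have total weight at least $p_b-o(1)$, and each is at most $1/n_0$. Therefore
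$$
\liminf_{t\to\infty}\frac{S[\Psi_f(t)]}{\ln t}\ge p_b . \tag{26}
$$
For the attractive delta potential, $p_b$ is the squared modulus of an entire function of $q$ that is nonzero at $q=0$. So, except for isolated values of $q$, Eq. (1) describes only the unbound part, and the full entropy diverges slowly.

## VI. Maximal entanglement

Consider cases (I) and (II) with $\gamma\le1$. This includes every delta potential.

We first bound $D_<+D_>$ by a Lyapunov-type argument familiar from Hill's equation. Let $z>0$ and solve
$$
M'(y)=\sqrt z\begin{pmatrix}0&w_1(y)\\w_2(y)&0\end{pmatrix}M(y),\qquad M(-\infty)=1 .
$$
Iteration shows that the diagonal entries of $M(\infty)$ are $D_>(z)$ and $D_<(z)$. This matrix has positive entries and determinant 1. It therefore has eigenvalues $e^{\pm\beta}$ with $\beta\ge0$, and a positive eigenvector $\mathbf e$ belonging to $e^{\beta}$.

Let $\rho(y)$ be the ratio of the first to the second component of $M(y)\mathbf e$. It obeys $\rho'=\sqrt z\,(w_1-w_2\rho^2)$ and takes the same value at $\pm\infty$. Hence $\int w_2\rho^2=1$. The growth of the second component gives $\beta=\sqrt z\int w_2\rho\le\sqrt z$, by Cauchy–Schwarz. Thus
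$$
D_<(z)+D_>(z)=2\cosh\beta\le2\cosh\sqrt z .
$$

The series (21) has nonnegative coefficients, so $D(\nu z)-1\le\nu[D(z)-1]$ for $0\le\nu\le1$ and for both functions $D$. The two factors in (22) are therefore at most
$$
1+r[D_>(z)-1]\qquad\text{and}\qquad D_<(z)+\tau[D_>(z)-1].
$$
These add up to $D_<(z)+D_>(z)$. The inequality of the arithmetic and geometric means now gives
$$
\det(1+z\varrho_0)\le\cosh^2\sqrt z . \tag{27}
$$
Equality holds for $T=0$ and $w_1=w_2$, when the eigenvalues are $4/[\pi(2n+1)]^2$, $n\in\mathbb Z$. By (9), their entropy is an upper bound:
$$
S_0(t)\le S_*=2\ln\pi-\frac83\ln2-\frac{12}{\pi^2}\zeta'(2)=1.5810\ldots, \tag{28}
$$
where $\zeta$ is the Riemann zeta function.

For impenetrable particles of equal mass we can remove the approximation altogether. Let the support of $\varphi_1$ initially lie to the left of that of $\varphi_2$, with no other assumption. The method of images gives the exact solution
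$$
\Psi=\Theta_<(1-J)\Phi=\theta(x_2-x_1)\,u(x_1)^Tv(x_2),\qquad u=\binom{\varphi_1}{\varphi_2},\quad v=\binom{\varphi_2}{-\varphi_1},
$$
with freely evolving $\varphi_j$. This is $A+B$ with $T=0$ and $R=-1$, but the two waves may now interfere.

We compute the determinant through a Riccati equation, as is customary for semi-separable kernels [14]. Define the $2\times2$ matrices $\mathsf a=\bar u\,u^T$ and $\mathsf b=v\,v^\dagger$. They satisfy
$$
\mathsf a+\mathsf b=w\,\mathbb 1,\qquad \mathrm{tr}\,\mathsf a=\mathrm{tr}\,\mathsf b=w,\qquad w=w_1+w_2 .
$$
Let $L_y:\mathbb C^2\to L^2$ map $\mathbf c$ to the function $\theta(y-x_1)\,u(x_1)^T\mathbf c$. Then $\psi_y=L_yv(y)$ is $\Psi(\cdot,y)$. Put
$$
\varrho_y=\int_{-\infty}^y|\psi_{y'}\rangle\langle\psi_{y'}|\,dy',\qquad \mathcal D=\det(1+z\varrho_y),\qquad G=L_y^\dagger(1+z\varrho_y)^{-1}L_y\ge0 .
$$
At $y=-\infty$ we have $\mathcal D=1$ and $G=0$. At $y=\infty$, $\mathcal D$ is the determinant we want.

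The operator $\varrho_y$ acts only within $L^2(-\infty,y)$, so
$$
G=L_\infty^\dagger(1+z\varrho_y)^{-1}L_\infty-\int_y^\infty\mathsf a .
$$
Differentiating in $y$, with $\ell=\mathrm{tr}(\mathsf bG)$, we find
$$
\mathcal D'=z\ell\,\mathcal D,\qquad G'=\mathsf a-zG\mathsf bG .
$$
The Cayley–Hamilton identity and $\mathsf a+\mathsf b=w\mathbb 1$ then give
$$
(\det G)'=\ell\,(1-z\det G),\qquad(\mathrm{tr}\,G)'=w\,(1+z\det G)-z\ell\,\mathrm{tr}\,G .
$$

The first of these shows that $\mathcal D(1-z\det G)$ is constant, and hence equal to 1. The second shows that $F=\sqrt z\,\mathcal D\,\mathrm{tr}\,G$ satisfies $F'=\sqrt z\,w\,(2\mathcal D-1)$. Since $G$ is hermitian, $(\mathrm{tr}\,G)^2\ge4\det G$, which means
$$
1+F^2\ge(2\mathcal D-1)^2 .
$$
Therefore $F'\le\sqrt z\,w\sqrt{1+F^2}$. With $\int w=2$, integration gives $F(\infty)\le\sinh2\sqrt z$, and so $2\mathcal D(\infty)-1\le\cosh2\sqrt z$. This is (27) for the exact reduced density operator.

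Finally, the bound is approached in both models. Take equal masses and packets of the same shape, so that $w_1=w_2$ at $t_c$.

- For the delta potential, use the Gaussians (3) and let $\epsilon\to0$ and $g/q\to-\infty$. Then $T\to0$, and $S(t_c)\to S_*$ by Result 2 and (11).
- For the hard core, use smooth packets of compact support and let $a\to\infty$. The step from (18) to (20) used only the second term of (2), so again $S(t_c)\to S_*$.

**Result 4.** *In cases (I) and (II) with $|1-T|\le1$, and in particular for the delta potential, $S(t)\le S_*+C\sqrt\epsilon$ at all times. For impenetrable particles of equal mass, $S(t)\le S_*$ holds exactly, at all times and for all initially separated packets. In neither statement can $S_*$ be lowered.*

The value $S_*$ can also survive the collision. Take equal masses, a repulsive delta potential and the Gaussians (3) with $q=0$, so that the particles meet by spreading. Then $T=0$, and $\|\sqrt{w_1}-\sqrt{w_2}\|_2\to0$ as $t\to\infty$. Use Result 2 with the slow-packet version of $\epsilon$, together with (11). It shows that at all sufficiently late times $S(t)$ is within $C\sqrt\epsilon$ of $S_*$, although (1) gives zero.

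## VII. Conclusions

For well separated packets with narrow momentum distributions, Eq. (22) gives the entanglement at every instant of a one-dimensional collision, with an error that is uniform in time. The entropy of Ref. [6] is its late-time limit. For the delta potential, in cases (I) and (II), the sharp maximum is $S_*\approx1.58$, more than twice $\ln2$. For impenetrable particles of equal mass this maximum holds exactly.

We have not optimized the constants $C$ or the rate $\sqrt\epsilon$. For broad momentum distributions at finite coupling, and for $|1-T|>1$, Eq. (16) still bounds the entropy when there are no bound states, but the best constant is not determined here.
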